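\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{Approximating Shortest Descending Paths\\ with Moving Steiner Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A shortest descending path (SDP) on a polyhedral terrain is a shortest path
among those that never go uphill. Ahmed, Das, Lodha, Lubiw, Maheshwari and
Roy gave two approximation schemes for SDPs. We give a short, self-contained
proof of both of their theorems. The main idea is to let the Steiner points
slide down the edges, so that a path is discretized by delaying it rather
than by displacing it. This also reduces the dependence on the geometry of
the terrain from linear to polylogarithmic.
\end{abstract}

\section{Introduction}
\label{sec:intro}

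A standard way to approximate a shortest path on a terrain is to scatter
Steiner points along the edges and move the nodes of the path to nearby
Steiner points. In the \emph{Shortest Descending Path (SDP) Problem} of de
Berg and van Kreveld~\cite{BK}, the path may never gain height. The standard
approach is then delicate, because an arbitrarily small move can make a path
infeasible.

Ahmed et al.~\cite{ADL} overcame this by placing Steiner points at the same
heights on all edges. Let the terrain have $n$ vertices, longest edge length
$L$ and smallest face altitude $h$. Let $\theta$ be the largest acute angle
that a non-level edge makes with the vertical, and put $X'=L/h$ and
$X=X'\sec\theta$. For a source vertex $s$ and $\epsilon\in(0,1]$, their two
theorems give $(1+\epsilon)$-approximate SDPs from $s$ to any query point
after preprocessing in time
\[
  O\Big(\frac{n^2X}{\epsilon}\log\frac{nX}{\epsilon}\Big)
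  \qquad\text{and}\qquad
  O\Big(\frac{n^2X'}{\epsilon}\log^2\frac{nX'}{\epsilon}\Big),
\]
respectively. The second theorem, which is free of the edge slopes, is the
harder one. Its proof uses two kinds of Steiner points, a vicinity around
each vertex, a feasibility argument for the displaced path, and separate
estimates of the displacement inside and outside the vicinities.

Our proof of that theorem needs none of these. We regard length as time, and
run ``trains'' down every edge at unit speed. A traveler who follows an SDP,
and pauses at each edge until the next train passes, never leaves the SDP. So
there is no feasibility to check, and the error is simply the total waiting
time (Lemma~\ref{lem:wait}). It is always best to catch a given train as
early as possible, so Dijkstra's algorithm needs only one label per train.
The result is stronger than the original, with preprocessing time
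\[
  O\Big(\frac{n^2}{\epsilon}\log^2\frac{nX'}{\epsilon}\Big).
\]
The same construction gives the first theorem of~\cite{ADL} unless
$X=O(\log n)$. To cover that range too, we run the same algorithm with trains
parked at the uniform Steiner points of~\cite{AL,ADL}; there the placement
and the idea of rounding upward are theirs. We also prove the running time of
the search, for which~\cite{ADL} invokes the Bushwhack algorithm~\cite{SR}.

Section~\ref{sec:prelim} fixes terminology, reviews earlier work and defines
trains. Sections~\ref{sec:moving} and~\ref{sec:parked} prove the two
theorems, and Section~\ref{sec:concl} states an open problem.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Terminology}

The terrain is a triangulated surface, with at most $3n$ edges and $2n$
faces. Edges and faces are closed sets. We write $z(p)$ for the height of a
point $p$, and call an edge \emph{level} if $z$ is constant on it. Two edges
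are \emph{neighbors} if they are different sides of one face, so an edge has
at most four neighbors. Paths are polygonal, and a path is \emph{descending}
if $z$ is non-increasing along it. Arithmetic on reals, including square
roots, takes unit time.

If the target $v$ shares a face with $s$, then either the segment $sv$ is an
SDP or no descending path exists. We assume from now on that no face contains
both points.

\begin{lem}\label{lem:route}
For every descending path $P$ from $s$ to $v$ there are a descending path
$(s=p_0,p_1,\dots,p_{k+1}=v)$ of length $\ell\le|P|$ and edges
$e_0,\dots,e_k$ with $p_i\in e_i$, such that:
\begin{enumerate}[(i)]
\item $e_{i-1}$ and $e_i$ are neighbors for $1\le i\le k$;
\item $e_k$ is a side of a face containing $v$, and $v\notin e_k$;
\item $k<2n$ and $h\le|p_0p_1|\le\ell\le2nL$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose points $s=p_0,\dots,p_{k+1}=v$ in order along $P$, and faces
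$f_0,\dots,f_k$, so that $p_i,p_{i+1}\in f_i$ and consecutive faces
$f_{i-1},f_i$ share an edge $e_i$ through $p_i$. Points may repeat, which
lets us step through the faces around any vertex that $P$ visits. Take $k$ as
small as possible; by our assumption $k\ge1$. Then the faces are distinct,
$s\notin f_1$ and $v\notin f_{k-1}$, since otherwise part of the sequence
could be cut out. Hence $k<2n$, the edges $e_1,\dots,e_k$ are distinct,
$v\notin e_k$, and $e_1$ is the side of $f_0$ opposite $s$. Let $e_0$ be
another side of $f_0$. Each segment $p_ip_{i+1}$ lies in a face, so it has
length at most $L$. All the claims follow.
\end{proof}

\subsection{Related Work}

De Berg and van Kreveld~\cite{BK} showed how to decide whether a descending
path exists. The schemes of Ahmed et al.~\cite{ADL}, which are the closest
work to ours, grew out of papers by Ahmed and Lubiw~\cite{AL} and Roy et
al.~\cite{RLDM}; see also Ahmed's thesis~\cite{A}. Cheng and Jin~\cite{CJ}
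later found a $(1+\epsilon)$-approximate SDP between two given points in
$O(n^4\log(n/\epsilon))$ time. Their bound has no geometric parameter, but it
does not imply the bounds considered here, which are nearly quadratic in $n$.

Several of our ingredients are borrowed. Rounding the objective while keeping
the constraint exact is the principle of the approximation schemes for
knapsack~\cite{IK} and for restricted shortest paths in graphs~\cite{H}.
Papadimitriou~\cite{P} made the discretization error at an edge proportional
to the distance from the source by means of a geometric progression.
Dijkstra's algorithm was applied to earliest arrival problems by
Dreyfus~\cite{D}, and labeling a vehicle with the first place where it can be
boarded is familiar from transit routing~\cite{W}. Finally, our
implementation adapts the ordered interval lists of Mitchell, Mount and
Papadimitriou~\cite{MMP} and of Sun and Reif's Bushwhack algorithm~\cite{SR}.
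No result of these papers is assumed below.

\subsection{Moving the Steiner Points}

An \emph{event} is a pair $(p,t)$ of a point and a time. We write
\[
  (p,t)\preceq(q,t')\qquad\text{if}\qquad
  z(p)\ge z(q)\quad\text{and}\quad t+|pq|\le t'.
\]
This relation is transitive. When $p$ and $q$ share a face, it says that a
traveler with unit speed who is at $p$ at time $t$ can be at $q$ at time $t'$
without climbing.

For each edge $e$, fix a unit vector $u_e$ along $e$ that does not point
downward, and give the points of $e$ the coordinate
\[
  x_e(p)=h+\langle p-s,\,u_e\rangle .
\]
The \emph{train} on $e$ with \emph{number} $F\in\mathbb R$ and speed
$c\in\{0,1\}$ is the set of events
\[
  \{(p,t):\ p\in e,\ \ x_e(p)+ct=F\}.
\]
It is \emph{moving} if $c=1$ and \emph{parked} if $c=0$. A train never climbs
and is never faster than the traveler. Therefore:
\begin{equation}\label{eq:ride}
  \text{if $a$ and $b$ are events of one train and $a$ is no later than $b$,
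  then $a\preceq b$.}
\end{equation}
A \emph{timetable} is a finite set of trains, all with the same speed. We
write $M$ for the largest number of trains on one edge.

\section{Discretizing using Moving Steiner Points}
\label{sec:moving}

Let $\eta=\frac{\epsilon}{12n}$. Our first timetable is the same on every
edge. It consists of the moving trains with numbers
\[
  h,\quad h(1+\eta),\quad h(1+\eta)^2,\quad\dots\quad\text{up to }12nL .
\]
Since $\ln(1+\eta)\ge\frac{\eta}{1+\eta}\ge\frac{\epsilon}{13n}$, we have
\begin{equation}\label{eq:size}
  M\le\frac{14n}{\epsilon}\ln\frac{12nL}{h}.
\end{equation}
The following algorithm makes sense for any timetable. Among the lemmas of
this section, only Lemma~\ref{lem:wait} uses this particular one.

\subsection{Algorithm}
\label{sec:alg}

\subsubsection{Preprocessing Phase}

A \emph{label} is an event recorded on an edge. Initially every edge at $s$
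has the label $(s,0)$, and no train is \emph{boarded}. We repeat the
following step as long as possible.
\begin{quote}
Consider all pairs $a\preceq b$ in which $a$ is a label on some edge and $b$
is an event of an unboarded train on a neighbor of that edge. Choose a pair
with $b$ earliest. Mark that train boarded, and record $b$ as a label on its
edge, with \emph{parent} $a$.
\end{quote}
As usual in Dijkstra's algorithm, labels are created in non-decreasing order
of time. The ancestors of a label $(p,t)$ trace a descending path on the
terrain from $s$ to $p$, of length at most $t$. Our \emph{Steiner points} are
the positions of the labels, other than vertices. There are at most $3nM$ of
them.

\subsubsection{Query Phase}

Given $v$, take the faces containing $v$, and examine those of their sides
that do not contain $v$. Among the labels $(p,t)$ on these edges with
$z(p)\ge z(v)$, choose one that minimizes $t+|pv|$. Return its path followed
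by the segment $pv$. If there is no such label, report that $v$ is
unreachable.

\subsection{Correctness and Analysis}

Any path returned is descending. To bound its length, fix a descending path
$P$ from $s$ to $v$, and take $p_i$, $e_i$ and $\ell$ from
Lemma~\ref{lem:route}. A \emph{journey of duration $T$} is a sequence
\[
  (s,0)=b_0\preceq b_1\preceq\dots\preceq b_k\preceq(v,T)
\]
in which $b_i$ is an event of a train of the timetable on $e_i$, for
$1\le i\le k$.

\begin{lem}\label{lem:wait}
There is a journey of duration at most $(1+\epsilon)\ell$.
\end{lem}

\begin{proof}
Ignore for the moment the upper limit $12nL$ on train numbers. Walk along
$(p_0,\dots,p_{k+1})$ at unit speed, pausing at each $p_i$, $1\le i\le k$,
until a train on $e_i$ passes. Let $T$ be the time of arrival at $v$.

If we are at such a point $p_i$ at time $t$, then $h\le t$ and $|sp_i|\le t$,
so
\[
  h\ \le\ x_{e_i}(p_i)+t\ \le\ 3t\ \le\ 3T .
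\]
The pause ends when $x_{e_i}(p_i)+t$ equals a train number, and this happens
before that quantity grows by a factor $1+\eta$. Each pause thus lasts at
most $3\eta T$, and
\[
  T\le\ell+2n\cdot3\eta T=\ell+\tfrac{\epsilon}{2}T .
\]
Hence $T\le\ell/(1-\epsilon/2)\le(1+\epsilon)\ell$. The trains we met have
numbers at most $3T\le6\ell\le12nL$, so they are all in the timetable.
\end{proof}

\begin{lem}\label{lem:search}
If there is a journey of duration $T$, the query returns a path of length at
most $T$.
\end{lem}

\begin{proof}
We show by induction that $e_i$ receives a label $a_i\preceq b_i$. Take
$a_0=(s,0)$. For $i\ge1$ we have $a_{i-1}\preceq b_{i-1}\preceq b_i$, so the
train of $b_i$ is eventually boarded, say with label $a_i$. If $a_i$ was
created before $a_{i-1}$, it is no later than $a_{i-1}$. Otherwise the pair
$a_{i-1}\preceq b_i$ was available when $a_i$ was chosen. In both cases $a_i$
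is no later than $b_i$, and $a_i\preceq b_i$ by~\eqref{eq:ride}. Finally,
$a_k\preceq(v,T)$, and the query examines $e_k$.
\end{proof}

These two lemmas prove correctness, and by~\eqref{eq:size} even a naive
implementation is a fully polynomial approximation scheme. It remains to make
the search fast.

Fix an ordered pair of neighbors $e,e'$, with common vertex $o$, and list the
trains on $e'$, boarded or not, by number. A label $a=(p,t)$ on $e$
\emph{reaches} a train $C$ on $e'$ if $a\preceq(q,\tau)$ for some event
$(q,\tau)$ of $C$. Taking the earliest such event, define the \emph{bid} of
$a$ for $C$ to be the pair $(\tau,\,t+|pq|)$; it is computable in constant
time. The \emph{owner} of $C$ is the label on $e$ with the lexicographically
least bid, ties going to the oldest label. Let $q(C)$ be the point $q$ in the
owner's bid. Then
\begin{equation}\label{eq:owner}
  \parbox{0.82\textwidth}{among the labels $(p,t)$ on $e$ with
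  $z(p)\ge z(q(C))$, the owner of $C$ is the oldest one that minimizes
  $t+|p\,q(C)|$,}
\end{equation}
because a label that did better would reach the same event of $C$ and win the
bidding.

\begin{lem}\label{lem:blocks}
At every stage, the trains owned by one label form a block of consecutive
trains, and the blocks are ordered as their owners are along $e$.
\end{lem}

\begin{proof}
If the trains are parked, each label reaches an initial part of the list. If
they are moving, each label reaches a final part, since by waiting at the
point where it meets one train it meets all later ones. In both cases the
owned trains are consecutive, and $x_{e'}(q(C))$ is non-decreasing along the
list.

Let different labels $(p,t)$ and $(p',t')$ own $C$ and $C'$, and put
$q=q(C)$, $q'=q(C')$. Suppose the segments $pq$ and $p'q'$ share a point $r$.
Then $z(p)\ge z(r)\ge z(q')$ and $z(p')\ge z(r)\ge z(q)$, so
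\eqref{eq:owner} gives
\[
  t+|pq|\le t'+|p'q|\qquad\text{and}\qquad t'+|p'q'|\le t+|pq'| .
\]
The triangle inequality at $r$ gives $|p'q|+|pq'|\le|pq|+|p'q'|$, so both are
equalities. By~\eqref{eq:owner} each label is then older than the other,
which is absurd. The two segments are therefore disjoint. This means that
$p\ne p'$, $q\ne q'$, and $|op|<|op'|$ exactly when $|oq|<|oq'|$. The lemma
follows.
\end{proof}

\begin{lem}\label{lem:time}
Preprocessing can be done in $O(nM\log(nM))$ time. A query then takes $O(n)$
time for a vertex or a Steiner point, and $O(n+M)$ time for any other point.
\end{lem}

\begin{proof}
\emph{Maintaining the blocks.} For each pair $e,e'$, keep the non-empty
blocks in a balanced search tree. When $e$ receives a new label, locate it
among the owners and scan the blocks outward in both directions. Delete a
block if the new label wins its far end; otherwise trim it by binary search
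and stop. One more binary search finds the trains that only the new label
reaches. This is correct by Lemma~\ref{lem:blocks}. Since a block is deleted
only once, a new label causes $O(1)$ block changes and costs $O(\log M)$
time, both amortized.

\emph{Choosing the next label.} The events $b\succeq a$ on $e'$ form a convex
set in the $(x_{e'},t)$-plane, and the trains lie on parallel lines. So the
earliest time at which $a$ reaches a train is a convex function of the train
number, and its minimizer over the reals is computable in constant time. Keep
the unboarded trains of each edge in a balanced search tree. A predecessor
search and a successor search then find the unboarded train of a block that
its owner reaches earliest. Keep these candidates, at most one per block, in
a global heap. The minimum gives the next label, and we take the owner as its
parent. The train just boarded lies in at most four blocks, so each step
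recomputes $O(1)$ candidates, amortized. There are $O(nM)$ labels, which
gives the time bound.

\emph{Queries.} If a label $a'$ has a proper ancestor $a$ on the same edge,
then $a\preceq a'$ and $a$ is older. By~\eqref{eq:owner}, $a'$ is never an
owner, and hence never a parent. The proper ancestors of any label thus lie
on distinct edges, and its path is traced in $O(n)$ time. For a point that is
not a vertex, we find its faces in $O(n)$ time and scan $O(M)$ labels on at
most four edges.

For vertices and Steiner points we store the best label in advance. To find
it, build the blocks of each pair $e,e'$ once more, now for trains parked at
the vertices and Steiner points of $e'$. By~\eqref{eq:owner}, the owner of
the train parked at $v$ is the best label on $e$ for the query $v$. Every
edge examined by that query is a neighbor of an edge through $v$, so this
gives all the answers in $O(nM\log M)$ time.
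\end{proof}

\begin{thm}\label{thm:moving}
For any source vertex $s$ and $\epsilon\in(0,1]$, the terrain can be
preprocessed in
$O\big(\frac{n^2}{\epsilon}\log^2\frac{nL}{\epsilon h}\big)$ time, using at
most $\frac{42n^2}{\epsilon}\ln\frac{12nL}{h}$ Steiner points, so that a
$(1+\epsilon)$-approximate SDP from $s$ to a query point $v$ is found, if one
exists, in:
\begin{enumerate}[(i)]
\item $O(n)$ time when $v$ is a vertex or a Steiner point, and
\item $O\big(\frac{n}{\epsilon}\log\frac{nL}{h}\big)$ time for every other
  $v$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemmas~\ref{lem:wait} and~\ref{lem:search} give the approximation ratio.
Lemma~\ref{lem:time} and~\eqref{eq:size} give the bounds.
\end{proof}

This contains the theorem of~\cite[Section~4]{ADL}. That theorem allows
$\frac{150n^2L}{\epsilon h}\log\frac{6nL}{\epsilon h}$ Steiner points, and
its bounds for preprocessing and for~(ii) have an extra factor $L/h$.

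\section{Discretizing using Parked Steiner Points}
\label{sec:parked}

If $X\ge3\ln\frac{12nL}{h}$, then~\eqref{eq:size} gives $M\le5nX/\epsilon$,
and the moving trains already achieve the bounds of~\cite[Section~3]{ADL}. To
obtain those bounds for every $X$, we only change the timetable.

\subsection{Algorithm}

We use the placement of~\cite{AL,ADL}. Let $\delta=\frac{\epsilon h}{4n}$,
and let $Z$ consist of the vertex heights and the numbers
$z(s)+j\delta\cos\theta$ for integers $j$. (Take $\theta=0$ if all edges are
level.) On a non-level edge, park a train at every point whose height is in
$Z$. Cut a level edge into the fewest equal pieces of length at most
$\delta$, and park trains at their ends. The number of trains in the interior
of an edge is at most
\begin{equation}\label{eq:size2}
  \Big(\frac{L}{\delta\cos\theta}+1\Big)+(n-2)\ \le\ \frac{5nX}{\epsilon}.
\end{equation}
Preprocessing and queries are as in Section~\ref{sec:alg}.

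\subsection{Correctness and Analysis}

\begin{lem}\label{lem:round}
This timetable also has a journey of duration at most $(1+\epsilon)\ell$.
\end{lem}

\begin{proof}
Let $\rho(y)$ be the least element of $Z$ that is at least $y$. Since $Z$
contains the vertex heights, each $e_i$, $1\le i\le k$, has a train parked at
a point $p_i'$ of height $\rho(z(p_i))$; on a level edge take the one nearest
to $p_i$. Then $|p_ip_i'|\le\delta$, because a non-level edge rises by at
least $\delta\cos\theta$ over a length $\delta$. The function $\rho$ is
non-decreasing, fixes $z(s)$ and satisfies $\rho(y)\ge y$. So the path
$(s,p_1',\dots,p_k',v)$ is descending. Walking along it is a journey of
duration at most $\ell+2k\delta\le\ell+\epsilon h\le(1+\epsilon)\ell$.
\end{proof}

\begin{thm}\label{thm:parked}
For any source vertex $s$ and $\epsilon\in(0,1]$, the terrain can be
preprocessed in $O\big(\frac{n^2X}{\epsilon}\log\frac{nX}{\epsilon}\big)$
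time, using at most $\frac{15n^2X}{\epsilon}$ Steiner points, so that a
$(1+\epsilon)$-approximate SDP from $s$ to a query point $v$ is found, if one
exists, in:
\begin{enumerate}[(i)]
\item $O(n)$ time when $v$ is a vertex or a Steiner point, and
\item $O\big(\frac{nX}{\epsilon}\big)$ time for every other $v$.
\end{enumerate}
\end{thm}

\begin{proof}
Combine Lemmas~\ref{lem:round}, \ref{lem:search} and~\ref{lem:time}
with~\eqref{eq:size2}.
\end{proof}

\section{Conclusion}
\label{sec:concl}

Once Steiner points are allowed to move, they need no coordination between
edges, and the shapes of the faces drop out of the analysis. In
Theorem~\ref{thm:moving}, $h$ and $L$ serve only to bound the length of a
path from below and from above. We do not know whether some timetable with
$O(n/\epsilon)$ trains per edge serves all query points. Such a timetable
would remove the geometric parameters from both theorems.

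\end{document}
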